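# Sets of lengths determine almost all finite class groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Characterization Conjecture asserts that, apart from four small groups, the system of sets of lengths of a Krull monoid with finite class group and prime divisors in all classes determines the class group. We prove it for all but $O(x^{1-c})$ of the abelian groups of order at most $x$. More precisely, we prove it for $A\oplus C_n^s$, where $A$ is an arbitrary finite abelian group and $n$ is a multiple of $\exp(A)$ that is polynomially large in $|A|$. We also prove it for all $p$-groups of rank at most $p/7$.

## 1. Introduction

Let $G$ be a finite abelian group. A *sequence* $S$ over $G$ is a finite multiset of elements of $G$, written multiplicatively, with sum $\sigma(S)$ and length $|S|$. The zero-sum sequences over $G_0\subseteq G$ form a monoid $\mathcal B(G_0)$, whose *atoms* are the minimal zero-sum sequences. Let $\mathsf L(B)$ be the set of all $\ell$ such that $B$ is a product of $\ell$ atoms, and put
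$$\mathcal L(G)=\{\mathsf L(B):B\in\mathcal B(G)\}.$$
This is the system of sets of lengths of every Krull monoid with class group $G$ and prime divisors in all classes [GH, Theorem 3.4.10]. Examples are rings of algebraic integers and the monoids of modules in [BG, Section 5].

Call $G$ *characterized* if every finite abelian group $G'$ with $\mathcal L(G')=\mathcal L(G)$ is isomorphic to $G$. One has $\mathcal L(C_1)=\mathcal L(C_2)$ and $\mathcal L(C_3)=\mathcal L(C_2^2)$. The **Characterization Conjecture** says that all other groups are characterized. It grew out of Narkiewicz's problem of describing class groups arithmetically, and it motivates the comparisons of Baeth and Geroldinger in [BG].

Outside the four exceptions, the conjecture is known for:

- cyclic groups and elementary $2$-groups (see [GH, Section 7.3]);
- the groups $C_2^2\oplus C_{2n}$ (Schmid [S3]);
- groups of rank two (Geroldinger and Schmid [GS]);
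- groups with Davenport constant at most $11$ (Geroldinger and Zhong [GZ]);
- all homocyclic groups $C_n^r$ (completed by Zhong [Z2] in 2026).

Counted by order, these make up the proportion $(\zeta(2)+\frac18)/\prod_{j\ge2}\zeta(j)\approx0.77$ of finite abelian groups. Our main theorem allows a completely arbitrary summand.

**Theorem 1.** *For every $s\ge1$ there is a constant $C(s)$ with the following property. If $A$ is a finite abelian group, $\exp(A)\mid n$ and $n\ge(2|A|)^{C(s)}$, then $A\oplus C_n^s$ is characterized.*

**Theorem 2.** *There is an absolute constant $c>0$ such that:*

(a) *every finite abelian group with $\exp(G)\ge4$ and $|G|\le\exp(G)^{1+c}$ is characterized;*

(b) *the number of isomorphism classes of abelian groups of order at most $x$ that are not characterized is $O(x^{1-c})$.*

So the conjecture holds for a set of groups of density one. Moreover, for almost all integers $h$, the class group of every number field of class number $h$ is determined by the sets of lengths in its ring of integers.

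A separate, shorter argument treats groups whose invariant factors may be spread over many scales.

**Theorem 3.** *Every nontrivial finite abelian $p$-group of rank at most $p/7$ is characterized.*

We do not prove the conjecture for all groups.

**Method.** The proof of Theorem 1 needs no knowledge of the Davenport constant beyond the trivial bound. We study arbitrarily large sets of lengths that occupy few residue classes modulo $n-s-1$. Up to small errors, these residue sets are linear images of sets of zero-sum colourings over $A$ (Sections 3 and 4). A rigidity theorem (Section 2) shows that one well-chosen image cannot come from any other group of the same or smaller order.

Encoding information in periods of sets of lengths is in the spirit of Schmid's realization theorem [S1]. Section 2 borrows the rectangle method for branching programs [BRS], the random generating sets of [AR], and the linearity test of [BLR].

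**Quoted results.** The cross number of $S=g_1\cdots g_\ell$ is $\mathsf k(S)=\sum_i1/\operatorname{ord}(g_i)$. A set $G_0$ is *half-factorial* if $|\mathsf L(B)|=1$ for all $B\in\mathcal B(G_0)$. The Davenport constant $\mathsf D(G)\le|G|$ is the maximal length of an atom. Let $G$ have exponent $n$ and rank $r$.

- **(F1)** $G_0$ is half-factorial if and only if all atoms over $G_0$ have cross number $1$ [GH, Proposition 6.7.3].
- **(F2)** Consecutive elements of a set in $\mathcal L(G)$ differ by at most $|G|$ [GH, Theorems 1.6.3 and 3.4.10].
- **(F3)** If $G_0$ is not half-factorial and all its atoms have cross number at least $1$, then some $B\in\mathcal B(G_0)$ has two distinct lengths differing by at most $\max\{r-1,\lfloor n/2\rfloor-1\}$ [Z1, Proposition 3.7].
- **(F4)** If $n>2r+2$ and $\mathcal L(G')=\mathcal L(G)$, then $\exp(G')=n$, and $C_n^k$ embeds in $G'$ if and only if it embeds in $G$ [Z1, Theorem 1.2].
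- **(F5)** If $|G|\ge3$, then $\mathcal L(G)$ determines $\mathsf D(G)$ [GH, Proposition 7.3.1]. A $p$-group $\bigoplus C_{n_i}$ has Davenport constant $1+\sum(n_i-1)$ [O].

In Sections 2–5 we fix $s\ge1$ and put $q=s+1$. Implied constants depend only on $s$. When a sequence is partitioned, its terms are regarded as labelled. We write $[N]=\{1,\dots,N\}$.

## 2. Rigidity of zero-sum colourings

A *colouring* of a finite set $J$ is a map $J\to\{0,\dots,s\}$. To add colourings, we identify the colours with the standard basis of $\mathbb Z^q$. For a family $\alpha=(\alpha_j)_{j\in J}$ in an abelian group, let $Z(\alpha)$ be the set of colourings in which every colour class has sum zero.

A map $\xi$ between sets of colourings is a *Freiman homomorphism* if
$$z^1+z^2=z^3+z^4\quad\Longrightarrow\quad\xi(z^1)+\xi(z^2)=\xi(z^3)+\xi(z^4).$$
Equivalently, $\xi(z')-\xi(z)$ depends only on $z'-z$.

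**Theorem 4.** *There is a constant $C_0=C_0(s)$ such that every finite abelian group $H\ne0$ contains a family $h=(h_1,\dots,h_N)$ of sum zero, with $N\le C_0\log|H|$, having the following property. If $\alpha$ is a finite family in an abelian group $A$ with $|A|\le|H|$, and there is a surjective Freiman homomorphism $\xi:Z(\alpha)\to Z(h)$, then $A\cong H$.*

*Proof.* Put $\varepsilon=1/100$ and fix an integer $k$ with
$$3(5k^2+1)(2/3)^{k/4}<\varepsilon/2.$$
Put $\eta=1/(100k)$, $Q=|H|^s$ and $N=2\lceil\lambda\log|H|\rceil$. We will take $\lambda$ large in terms of $s$. The notation $o(\cdot)$ refers to $\lambda\to\infty$ and is uniform in $H,A,\alpha,\xi$. In particular, $\log|H|$ and $\log N$ are $o(N)$.

**Step 1: the family $h$.** Choose $N/2$ independent uniform elements of $H$, and let $h$ consist of these elements and their negatives. By Hoeffding's inequality and a union bound, for large $\lambda$ there is a choice with
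$$\Big|\sum_{i=1}^N\chi(h_i)\Big|\le\eta N\quad\text{for every nontrivial character }\chi\text{ of }H.\tag{1}$$

The *state* $h(y)\in H^s$ of a colouring $y$ of $S\subseteq[N]$ is the list of the sums of its colour classes $1,\dots,s$. Thus $X:=Z(h)$ consists of the colourings of $[N]$ of state $0$. Call $S$ *spread* if
$$\sum_{i\in S}\big(1-\operatorname{Re}\chi(h_i)\big)\ge\frac N{4k}\quad\text{for every nontrivial }\chi.$$
Supersets of spread sets are spread, and $[N]$ is spread. We claim that
$$\text{if $S$ is spread, each element of $H^s$ is the state of }(1+o(1))\,q^{|S|}/Q\text{ colourings of }S.\tag{2}$$
Indeed, consider the state of a uniform colouring of $S$. Its Fourier coefficient at $(\chi_1,\dots,\chi_s)$, where $\chi_c\ne1$, has absolute value
$$\prod_{i\in S}\frac{|1+\chi_1(h_i)+\dots+\chi_s(h_i)|}{q}\le\prod_{i\in S}\Big(1-\frac{1-\operatorname{Re}\chi_c(h_i)}{2q}\Big)\le e^{-N/(8qk)}=o(1/Q).$$
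Fourier inversion gives (2). In particular, $|X|=(1+o(1))q^N/Q$.

Now let $A$, $\alpha=(\alpha_j)_{j\in J}$ and $\xi$ be as in the theorem, with $|J|$ minimal for the given $A$. Put $Z=Z(\alpha)$. Since $Z\neq\emptyset$, the family $\alpha$ has sum zero. Define states $\alpha(p)\in A^s$ as above.

A *move* at $z\in Z$ is a recolouring that produces another element of $Z$. Two moves $z\to z^1$ and $z\to z^2$ on disjoint sets of indices can be performed together, giving $z^{12}\in Z$ with $z^1+z^2=z+z^{12}$. The same relation holds for the basis vectors $\xi_i(\cdot)$, so $\xi_i(z)$ equals $\xi_i(z^1)$ or $\xi_i(z^2)$. Hence
$$\text{two disjoint moves at $z$ never change the same coordinate of }\xi.\tag{3}$$

**Step 2: $\log|J|=o(N)$.** Put $m=|A|$. Suppose that some set $J_a=\{j:\alpha_j=a\}$ has at least $4q^2(N+1)m$ elements. Permuting colours within $J_a$ is a move. So is changing $m$ members of $J_a$ from one colour to another. Consequently, some element of $Z$ takes any two prescribed colours on any two prescribed disjoint subsets of $J_a$ of size at most $(N+1)m$.

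Call $j,j'\in J_a$ *twins* if exchanging their colours never changes $\xi$. The effect of such an exchange depends only on $j,j'$ and their colours. If there were more than $q^2N$ disjoint pairs of non-twins, then $N+1$ of them would be witnessed by the same ordered pair of colours. A single element of $Z$ would then admit $N+1$ disjoint moves that change $\xi$, contradicting (3). So deleting at most $2q^2N$ indices from $J_a$ leaves a set $J'$ of pairwise twins. We have $|J'|\ge qm$, and $\xi$ is invariant under permutations of $J'$.

It follows that changing $m$ members of $J'$ from colour $c$ to colour $c'$ alters $\xi$ by a vector depending only on $c,c'$. Some element of $Z$ admits two disjoint moves of this kind, so this vector is zero by (3).

Fix $J''\subseteq J'$ with $|J''|=m$. Every $z\in Z$ has $m$ members of $J'$ of the same colour. It can therefore be changed, without altering $\xi(z)$, into an element of $Z$ with colour $0$ on $J''$. Since $ma=0$, we can delete $J''$ from $J$, contradicting minimality. Thus $|J|\le4q^2(N+1)|H|^2$.

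**Step 3: product structure.** For $T\subseteq J$ and $z\in Z$, let $S(T,z)\subseteq[N]$ be the set of coordinates of $\xi$ that can be changed by a move at $z$ inside $T$. This set grows with $T$. By (3), disjoint sets $T$ give disjoint sets $S(T,z)$.

The elements of $Z$ with state $u$ on $T$ are exactly the pairs $(p,r)$, where $p$ colours $T$ with state $u$ and $r$ colours $J\setminus T$ with state $-u$. The difference $\xi(p',r)-\xi(p,r)$ does not depend on $r$. Hence $S(T,z)$ depends only on $T$ and $u$, and we also denote it by $S=S(T,u)$.

By (3), $\xi(p,r)|_S$ depends only on $p$. By definition, $\xi(p,r)|_{[N]\setminus S}$ depends only on $r$. The states of these two restrictions add up to zero, so both are constant. Let $\psi(T,u)\in H^s$ be the state of $\xi(p,r)|_S$.

**Step 4: a random set of indices controls its share of the coordinates.** Order $J$. Let $Z^*$ consist of the lexicographically least preimages of the points of $X$, and let $\mathbf z$ be uniform on $Z^*$. For $z\in Z^*$ put
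$$\pi_j(z)=\Pr(\mathbf z_j=z_j\mid\mathbf z_{j'}=z_{j'}\text{ for all }j'<j),\qquad w_j(z)=-\log\pi_j(z).$$
Then $\sum_jw_j(z)=\log|X|=N\log q-o(N)$. Also $\Pr(\pi_j(\mathbf z)<\tau)\le q\tau$ for every $\tau>0$. So, with probability at least $1-1/N$,
$$\max_jw_j(\mathbf z)\le\log(q|J|N)=o(N).\tag{4}$$

Fix $T\subseteq J$. Suppose that $(p,r),(p',r')\in Z^*$ have the same state $u$ on $T$, and that their images agree on $S(T,u)$. Then $\xi(p',r)=\xi(p,r)$ and $\xi(p,r')=\xi(p',r')$. Lexicographic minimality gives $p=p'$. Consequently the numbers
$$\mu(p)=|A|^{-s}q^{-|S(T,\alpha(p))|}$$
have sum at most $1$ as $p$ runs over the restrictions of elements of $Z^*$ to $T$. Therefore
$$\mathbb E\Big[\mu(\mathbf z|_T)\prod_{j\in T}\pi_j(\mathbf z)^{-1}\Big]=\sum_p\mu(p)\sum_{\substack{z\in Z^*\\z|_T=p}}\ \prod_{j\notin T}\pi_j(z)\le1.$$
Here each inner sum is at most $1$, as one sees by summing over the coordinates from last to first. By Markov's inequality, with probability at least $1-1/N$,
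$$|S(T,\mathbf z)|\log q\ge\sum_{j\in T}w_j(\mathbf z)-s\log|A|-\log N.\tag{5}$$

Now assign each $j\in J$ to one of $T_1,\dots,T_k$ uniformly, independently of each other and of $\mathbf z$. Given $\mathbf z$ satisfying (4), the sum $\sum_{j\in T_l}w_j(\mathbf z)$ has mean $(\log|X|)/k$ and variance at most $\sum_jw_j(\mathbf z)^2=o(N^2)$. Chebyshev's inequality and (5) show that, with probability $1-o(1)$, the disjoint sets $S_l=S(T_l,\mathbf z)$ satisfy
$$|S_l|\ge0.9N/k\qquad(l=1,\dots,k).\tag{6}$$

**Step 5: three spread sets.** Suppose that (6) holds. Call a character $\chi$ *large* on $S_l$ if $\operatorname{Re}\sum_{i\in S_l}\chi(h_i)\ge|S_l|/2$. If $t$ characters are large on $S_l$, then Cauchy–Schwarz and (1), applied to their sum, give
$$(t|S_l|/2)^2\le|S_l|\,N(t+\eta t^2).$$
Hence $t\le5k$.

If $\chi$ is nontrivial and the sets on which it is large have total size $\beta N$, then (1) gives $\beta/2-(1-\beta)\le\eta$. By (6), there are at most $3k/4$ such sets. Thus the sets
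$$\{l:\chi\text{ is not large on }S_l\}\qquad(\chi\ne1)$$
have at least $k/4$ elements each, and at most $5k^2+1$ of them are distinct.

Distribute $1,\dots,k$ at random into three groups. With probability at least $1-\varepsilon/2$, each of the displayed sets meets each group. In that case the union of the $S_l$ in each group is spread. Merging the $T_l$ accordingly and averaging, we obtain a fixed partition $J=J_1\sqcup J_2\sqcup J_3$ such that, for at least $(1-\varepsilon)|X|$ elements $z\in Z^*$, all three sets $S(J_\nu,z)$ are spread.

**Step 6: the isomorphism.** There are $|A|^{2s}\le Q^2$ triples $(u_1,u_2,u_3)$ in $A^s$ with sum zero. The *box* of a triple consists of all $z\in Z$ with state $u_\nu$ on $J_\nu$ for each $\nu$. Call the triple *good* if its box is nonempty and the three sets $S(J_\nu,u_\nu)$ are spread. Call it *full* if it is good and these sets partition $[N]$.

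By Step 5, the images of the good boxes cover at least $(1-\varepsilon)|X|$ points. On a box, the coordinates of $\xi$ outside the three sets are constant, since we may change one $J_\nu$ at a time. The state on each of the three sets is also constant. By (2), the image of a good box has at most
$$(1+o(1))\,q^{\sum_\nu|S(J_\nu,u_\nu)|-N}\,|X|/Q^2\tag{7}$$
points. If there are $\gamma Q^2$ full triples, it follows that
$$1-\varepsilon\le(1+o(1))\big(\gamma+(1-\gamma)/2\big).$$
So $\gamma\ge1-3\varepsilon$. In particular, a proportion at least $1-3\varepsilon$ of all triples is full.

Define $f_\nu:A^s\to\mathbb Z^N\oplus H^s$ by
$$f_\nu(u)=\big(\mathbf 1_{S(J_\nu,u)},\,\psi(J_\nu,u)\big),$$
with value $0$ if the state $u$ does not occur. Full triples satisfy $f_1(u_1)+f_2(u_2)+f_3(u_3)=(\mathbf 1_{[N]},0)$.

Fix $v\in A^s$ and take independent uniform $u,u'\in A^s$. With probability at least $1-6\varepsilon$, the triples beginning with $(u+v,u')$ and $(u,u'+v)$ are both full. Then
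$$f_1(u+v)-f_1(u)=f_2(u'+v)-f_2(u').$$
Fixing a suitable $u'$, we find $\Psi(v)$ such that $f_1(u+v)-f_1(u)=\Psi(v)$ for a proportion at least $1-6\varepsilon$ of all $u$. Since $18\varepsilon<1$, comparing $u$, $u+v$ and $u+v+v'$ gives $\Psi(v+v')=\Psi(v)+\Psi(v')$. As $\mathbb Z^N$ is torsion-free, $\Psi=(0,\varphi)$ for a homomorphism $\varphi:A^s\to H^s$.

By averaging, there is $u_0$ such that $f_1(u)=f_1(u_0)+\Psi(u-u_0)$ for all but at most $6\varepsilon Q$ values of $u$. By (7), the good boxes with an exceptional $u_1$ cover at most $7\varepsilon|X|$ points. For all other good boxes, $S(J_1,u_1)$ is one fixed set $S$, and $\psi(J_1,u_1)$ lies in one fixed coset of $\varphi(A^s)$.

Both $S$ and its complement are spread. By (2), each state on $S$ occurs for $(1+o(1))|X|/Q$ points of $X$. Hence
$$|\varphi(A^s)|\ge(1-8\varepsilon-o(1))Q>Q/2.$$
So $\varphi$ is surjective. Since $|A|\le|H|$, we get $A^s\cong H^s$, and therefore $A\cong H$. ∎

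## 3. Lengths modulo $n-s-1$

Let $n\ge4q^2$, $d=n-q$ and $\mathbb T=\mathbb R/d\mathbb Z$. We write $\operatorname{dist}$ for the Hausdorff distance between subsets of $\mathbb T$. Call a finite nonempty set $Y\subset\mathbb T$ *short* if it lies in an arc of length less than $d/2$. A short set is not invariant under any nonzero translation. Hence
$$|Y+Y'|>|Y|\quad\text{if $Y$ is short and }|Y'|\ge2.\tag{8}$$

Let $G$ have exponent $n$. A *frame* in $G$ consists of independent elements $e_1,\dots,e_s$ of order $n$, together with $e_0=-e_1-\dots-e_s$. It generates a direct summand $K\cong C_n^s$. Fix a frame and write $G=A\oplus K$. The atoms over the frame are $U=e_0\cdots e_s$ and $e_0^n,\dots,e_s^n$.

For $g\in G$ write $g=\bar g+\sum_{c=1}^sa_c(g)e_c$, with $\bar g\in A$ and $a_c(g)\in\mathbb Z/n\mathbb Z$. Put $a_0=0$, and define homomorphisms
$$\theta_c:G\to\mathbb T,\qquad\theta_c(g)=-\tfrac dn\,a_c(g).$$
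Define an additive weight on sequences over the frame by $\omega(e_0)=(1+d)/n$ and $\omega(e_c)=1/n$ for $c\ne0$. Every atom over the frame has weight $1$ modulo $d$.

A *block* is a nonempty sequence $T$ with $\sigma(T)\in K$. It is *minimal* if it properly contains no block. Its *completion in colour $c$* is the zero-sum sequence
$$W_c(T)=T\prod_{i=0}^se_i^{b_i},\qquad0\le b_i<n,\quad b_i\equiv a_c(\sigma(T))-a_i(\sigma(T))\pmod n.$$
Here $b_c=0$, so $\prod e_i^{b_i}$ has no nonempty zero-sum subsequence. Thus $W_c(T)$ is an atom whenever $T$ is minimal. Put
$$v_c(T)=1-\omega\Big(\prod_ie_i^{b_i}\Big)=\theta_c(\sigma(T))+\Big(1-\frac1n\sum_ib_i\Big)\in\mathbb T.\tag{9}$$
The last bracket has absolute value at most $s$, and it equals $1$ if $\sigma(T)=0$.

Let $F=\prod_{j\in J}f_j$ have sum in $K$. A *decomposition* of $F$ is a partition into blocks $T$, each with a colour $c$ such that $W_c(T)$ is an atom. Its *value* is the sum of the $v_c(T)$. Let $P(F)\subset\mathbb T$ be the set of values. It is nonempty, and $P(F_1)+P(F_2)\subseteq P(F_1F_2)$.

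**Lemma 5.** *Let $S$ be a sequence over the frame such that $FS$ has sum zero. For all large $t$,*
$$\mathsf L(FSU^t)\bmod d=\omega(S)+t+P(F).$$
*In particular, $P(F)$ lies in a coset of $\mathbb Z/d\mathbb Z$.*

*Proof.* In a factorization of $FSU^t$, an atom meeting $F$ has the form $T\prod e_i^{b_i}$, where $T$ is a block of $F$. The second factor is divisible by neither $U$ nor any $e_i^n$. So the atom is $W_c(T)$ for some $c$, and we obtain a decomposition of $F$. Modulo $d$, the number of remaining atoms equals their total weight. This gives one inclusion. Conversely, if $t\ge n|F|$, every decomposition extends to a factorization. ∎

For $z\in Z((\bar f_j)_{j\in J})$ put $\theta(z)=\sum_j\theta_{z_j}(f_j)$, and let $\Lambda(F)$ be the set of these values. Every decomposition induces such a colouring $z$. Every such $z$ arises in this way, by splitting its colour classes into minimal blocks. So (9) gives
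$$\operatorname{dist}(P(F),\Lambda(F))\le s|F|.\tag{10}$$
We also need an estimate that does not involve $|F|$.

**Proposition 6.** *Suppose that no term of $F$ belongs to the frame, and that $P(F)$ is short and has at most $M$ elements. Then, for some $y\in\mathbb T$,*
$$\operatorname{dist}(P(F),\,y+\Lambda(F))=O(M^2|A|^2).$$

*Proof.* We may assume that $n$ exceeds a large constant multiple of $M^2|A|^2$, since otherwise the claim is trivial. Call a block $T$ *passive* if $|P(T)|=1$, and *active* otherwise. Sub-blocks of passive blocks are passive. By repeated use of (8), $F$ does not contain $M$ disjoint active blocks.

*Claim 1. A passive minimal block $T$ has sum $\sum_{i=0}^sx_ie_i$, with $0\le x_i\le s$ and $\min x_i=0$. If exactly one $x_i$ is nonzero, it equals $1$.*

Assume $\sigma(T)\ne0$. Then the residues $a_i=a_i(\sigma(T))$ take at least two values. Let $a_c$ and $a_{c'}=a_c+\gamma$ be cyclically consecutive distinct values, with $0<\gamma<n$. Let $w$ be the number of $i$ with $a_i=a_{c'}$. Then
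$$W_c(T)\,U^\gamma=W_{c'}(T)\prod_{a_i=a_{c'}}e_i^n.$$
So $v_c(T)-v_{c'}(T)=\gamma-w$ in $\mathbb T$. By passivity, $\gamma-w$ is a multiple of $d$, and it is nonnegative because $w<d$.

Summed around the circle, the numbers $\gamma-w$ give $n-q=d$. Hence all gaps but one satisfy $\gamma=w$, and these gaps have total length at most $s$. Subtracting from every $a_i$ the value that follows the exceptional gap proves the claim.

*Claim 2. Let $f$ be a term of $F$ and $m=\operatorname{ord}(\bar f)$. If $f^{2m}$ is passive, then $mf=0$.*

Apply Claim 1 to $T=f^m$. Suppose that $I=\{i:x_i>0\}$ is nonempty, and take $c\notin I$. Then
$$W_c(T)=T\prod_{i\in I}e_i^{n-x_i},\qquad W_c(T^2)=T^2\prod_{i\in I}e_i^{n-2x_i}.$$
The second sequence is an atom. Indeed, a proper nonempty zero-sum subsequence would contain exactly $m$ copies of $f$ and hence equal $W_c(T)$, which does not divide it.

Thus $P(T^2)$ contains both $2v_c(T)$ and $v_c(T^2)=2v_c(T)+|I|-1$. So $|I|=1$, and $mf=e_i$ for some $i$. Then $(n/m)e_i=nf=0$, whence $m=1$ and $f=e_i$. This is excluded, and Claim 2 follows.

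*Claim 3. Any family of disjoint minimal blocks of $F$ has at most $R=O(M|A|^2)$ members with nonzero sum.*

Call $f$ *flat* if $|A|f=0$. Consider $2mq^{2q}$ non-flat terms having the same image in $A$, of order $m$. They form a block. Suppose it is passive. By Claim 1, the sums of $m$ of these terms take at most $q^q$ values. The difference of two terms is a difference of two such sums, so there are at most $q^{2q}$ distinct terms. One of them occurs $2m$ times and is flat by Claim 2, a contradiction.

Hence every such block is active, and $F$ has $O(M|A|^2)$ non-flat terms. A passive minimal block consisting of flat terms has sum zero, by Claim 1 and the inequality $s|A|<n$. Since the family has fewer than $M$ active members, Claim 3 follows. We may take $R\ge|A|$.

Now take a decomposition of $F$, with induced colouring $z$. Refine its blocks into minimal blocks, $\ell$ in total. Then $\ell\in\mathsf L(\bar F)$, where $\bar F=\prod\bar f_j\in\mathcal B(A)$. Unless a block $T$ of the decomposition is itself minimal of sum zero, all its pieces have nonzero sum, because $W_c(T)$ is an atom. By (9) and Claim 3, the value of the decomposition is
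$$\theta(z)+\ell+O(R).\tag{11}$$

Every $\ell\in\mathsf L(\bar F)$ arises from a decomposition into minimal blocks, all of colour $0$. Such a decomposition has $\theta(z)=0$, so $\ell$ lies within $O(R)$ of $P(F)$ in $\mathbb T$. By (F2), the image of the real interval $[\min\mathsf L(\bar F),\max\mathsf L(\bar F)]$ is covered by $M$ arcs of length $O(R)$. Their total length is less than $d$, so the interval has length $O(MR)$. Now (11) proves the proposition with $y=\min\mathsf L(\bar F)$. ∎

## 4. Transferring residue sets between groups

The next lemma is a variant of known cross-number arguments; compare [S2] and [Z2, Section 2].

**Lemma 7.** *Let $G$ have exponent $n\ge4q^2$ and rank at most $n/2$. Suppose that $G_0\subseteq G$ is not half-factorial, and that each $\mathsf L(B)$ with $B\in\mathcal B(G_0)$ lies in one class modulo $d$. Then $G_0$ contains a frame.*

*Proof.* By (F3) there is an atom $U$ over $G_0$ with $\mathsf k(U)<1$. For any such atom, $U^n$ has the length $n$. Factoring it into atoms $g^{\operatorname{ord}(g)}$ gives the length $n\mathsf k(U)$. Since $d>n/2$, this forces $\mathsf k(U)=q/n$. So every atom over $G_0$ has cross number $q/n$ or at least $1$.

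Every factorization of $U^d$ therefore has length at most $d$, and hence exactly $d$. Thus every atom dividing $U^d$ has cross number $q/n$. In particular, no $g^{\operatorname{ord}(g)}$ divides $U^d$. It follows that the terms of $U$ are distinct and have order $n$, so $U=e_0\cdots e_s$. The same holds for every atom of cross number $q/n$. Hence $U$ is the only atom dividing $U^d$.

Suppose that $\sum x_ce_c=0$. After adding a constant to all $x_c$ and reducing modulo $n$, we may assume $0\le x_c\le n-n/q\le d$. Then $\prod e_c^{x_c}$ divides $U^d$ and is a power of $U$. So all $x_c$ are equal, which shows that $e_1,\dots,e_s$ are independent. ∎

**Proposition 8.** *Let $G$ be as in Lemma 7. Let $G'$ be a group of exponent $n$ with a frame, and suppose that $\mathcal L(G')\subseteq\mathcal L(G)$. Let $F'$ be a block over $G'$ such that $P(F')$ is short. Then there are a frame in $G$ and a sequence $F$ over $G$, with sum in the span of this frame and no term in the frame, such that $P(F)$ is a translate of $P(F')$.*

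*Proof.* Let $U'$ be the product of the frame of $G'$, and choose $S'$ as in Lemma 5. For large $t$, the sets $L_t=\mathsf L(F'S'U'^{dt})$ all reduce modulo $d$ to one translate $Y$ of $P(F')$. Their diameters tend to infinity, since $U'^n$ has the lengths $n$ and $q$.

Choose $B_t\in\mathcal B(G)$ with $\mathsf L(B_t)=L_t$. Pass to a subsequence along which the multiplicity of each $g\in G$ is constant or tends to infinity. Let $G_0$ be the set of elements of the second kind.

In any factorization of $B_t$, all but boundedly many atoms lie over $G_0$. If $G_0$ were empty or half-factorial, (F1) would put $L_t$ within bounded distance of $\mathsf k(B_t)$. So $G_0$ is not half-factorial.

Fix a member $B$ of the subsequence, and let $V\in\mathcal B(G_0)$. Then $BV$ divides $B_t$ for large $t$. Hence $\mathsf L(BV)\bmod d$ has at most $|Y|$ elements, while it contains $Y+\mathsf L(V)$. By (8), $\mathsf L(V)$ lies in one class modulo $d$, and $\mathsf L(BV)\bmod d$ is a translate of $Y$.

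By Lemma 7, $G_0$ contains a frame, with product $U$. Let $F$ consist of the terms of $B$ outside this frame. Take for $V$ a high power of $U$ and apply Lemma 5. ∎

## 5. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Let $G=A\oplus C_n^s$ and $\mathcal L(G')=\mathcal L(G)$. The rank $r$ of $G$ is at most $s+\log_2|A|$. For large $C(s)$ we thus have $n>2r+2$ and $n\ge4q^2$. By (F4), $G'=A'\oplus C_n^s$ with $\exp(A')\mid n$. If $|A'|<|A|$, the hypothesis on $n$ also holds for $A'$, and we exchange the groups. So we may assume $|A'|\ge|A|$, and also $A'\ne0$.

**A test group.** Put $m=|A|+1$ and $p_0=C_0m\log m$. Define $H$ as follows.

1. If $|A'|=|A|$, let $H=A'$.
2. If $|A'|>|A|$ and all prime divisors of $|A'|$ are at most $p_0$, use a composition series to choose $H\le A'$ with $|A|<|H|\le p_0|A|$.
3. If $|A'|>|A|$ and $A'$ has an element $g$ of prime order $p>p_0$, let $H=\mathbb Z/m\mathbb Z$.

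It suffices to prove $A\cong H$. This gives the theorem in the first case and a contradiction in the other two.

Take $h=(h_1,\dots,h_N)$ from Theorem 4 and put $X=Z(h)$. Then $N=O(\log(2|A|))$. There is a family $\alpha'$ in $A'$, of sum zero and with at most $2N$ members, such that restriction to the first $N$ indices maps $Z(\alpha')$ onto $X$. In the first two cases take $\alpha'=h$. In the third, represent the $h_i$ by integers in $[0,m-1]$, with sum $mb$. Take $h_1g,\dots,h_Ng$, followed by $b\le N$ copies of $-mg$. Since $mN<p$, a subfamily has sum zero exactly when its integer coefficients do, which gives the assertion.

**Encoding $X$.** Let $e_1',\dots,e_s'$ be a basis of the summand $C_n^s$ of $G'$. Put
$$\kappa=\Big\lfloor\frac n{8\cdot3^{sN}}\Big\rfloor,\qquad\delta=\frac{d\kappa}n,\qquad\nu(x)=\sum_{i:\,x_i\ne0}3^{s(i-1)+x_i-1}\quad(x\in X).$$
The map $\nu$ is injective, and $0\le\delta\nu(x)\le d/16$. Adding two values of $\nu$ causes no carries in base $3$. Hence
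$$\nu(x^1)+\nu(x^2)=\nu(x^3)+\nu(x^4)\quad\Longrightarrow\quad x^1+x^2=x^3+x^4.\tag{12}$$

Let $F'$ have the terms
$$f_i'=\alpha_i'-\kappa\sum_{c=1}^s3^{s(i-1)+c-1}e_c'\quad(i\le N),\qquad f_j'=\alpha_j'\quad(j>N).$$
Then $\Lambda(F')=\delta\nu(X)$. By (10), $\operatorname{dist}(P(F'),\delta\nu(X))\le2sN$. Thus $P(F')$ is short if $C(s)$ is large. By Lemma 5, it has at most $M=q^N(4sN+1)$ elements.

**Decoding in $G$.** Proposition 8 provides a frame in $G$ and a sequence $F=\prod f_j$. A complement of the span of this frame is isomorphic to $A$, and we identify it with $A$. By Proposition 6, there is $y\in\mathbb T$ with
$$\operatorname{dist}\big(y+\Lambda(F),\,\delta\nu(X)\big)\le\Delta,\qquad\Delta=O(M^2|A|^2).\tag{13}$$
Since $3^{sN}M^2|A|^2\le(2|A|)^{O(1)}$, a sufficiently large $C(s)$ ensures that $4\Delta<\delta$.

Let $\alpha=(\bar f_j)$. For $z\in Z(\alpha)$, let $\xi(z)$ be the unique $x\in X$ such that $\delta\nu(x)$ lies within $\Delta$ of $y+\theta(z)$. By (13), $\xi$ is well defined and surjective.

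If $z^1+z^2=z^3+z^4$, then $\theta(z^1)+\theta(z^2)=\theta(z^3)+\theta(z^4)$. Writing $x^l=\xi(z^l)$, we see that the real number
$$\delta\big(\nu(x^1)+\nu(x^2)-\nu(x^3)-\nu(x^4)\big)$$
lies within $4\Delta<\delta$ of $d\mathbb Z$. It is an integer multiple of $\delta$ of absolute value at most $d/8$, so it is zero. By (12), $\xi$ is a Freiman homomorphism. Theorem 4 gives $A\cong H$. ∎

*Proof of Theorem 2.* Put $C=C(1)$ and $c=1/(2C+2)$. Write $G=A\oplus C_n$ with $n=\exp(G)$.

(a) The cyclic case is known. If $2\le|A|\le n^c$, then $(2|A|)^C\le|A|^{2C}\le n$, and Theorem 1 applies.

(b) If $G$ is not characterized, then $|G|<(2|A|)^{C+1}$. If also $x/2<|G|\le x$, this gives $|A|^{1/2}\gg x^c$. For a given $A$ there are at most $x/(|A|\exp A)$ choices of $n$. So the number of these groups is
$$\ll x^{1-c}\sum_A\frac1{|A|^{1/2}\exp A}\le x^{1-c}\prod_p\Big(1+\sum_{j\ge1}\frac{\operatorname{part}(j)}{p^{1+j/2}}\Big).$$
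The partition function $\operatorname{part}(j)$ grows subexponentially, so each factor is $1+O(p^{-3/2})$ and the product converges. Summing over dyadic ranges proves (b). ∎

## 6. Proof of Theorem 3

Let $G=\bigoplus_{i=1}^rC_{n_i}$ be a $p$-group with $p\ge7r$. The cyclic case is known, so assume $r\ge2$. Let $\mathcal L(G')=\mathcal L(G)$. By (F4), $G'=\bigoplus_{i=1}^{r'}C_{n_i'}$ is a $p$-group, where $n_1'\ge\dots\ge n_{r'}'\ge p$. By (F5),
$$D:=1+\sum(n_i-1)=1+\sum(n_i'-1).$$
It suffices to prove $r'<p$. Then reduction modulo $p$ gives $r=r'$, and the base-$p$ expansion of $D-1+r$ gives $G\cong G'$.

**A set of lengths.** Take a basis $(e_i)$ of $G$ and put $e=\sum e_i$ and $V=e\prod e_i^{n_i-1}$. In a factorization of $V(-V)$, the terms $\pm e$ either form an atom or lie in two opposite atoms. In the latter case, the atom containing $e$ contains either $-e_i$ or $e_i^{n_i-1}$ for each $i$. All other atoms have length two. Hence
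$$L:=\mathsf L(V(-V))=\{D\}\cup(D-E),\qquad E=\Big\{r-1+\sum_{i\in I}(n_i-2):I\subseteq[r]\Big\}.$$
In particular, $L$ meets at most $r+2$ classes modulo $p$.

The set $E$ is sum-free. To see this, write $n(I)=\sum_{i\in I}n_i$. An equation $a+b=c$ in $E$ reads
$$n(I)+n(I')-n(I'')=2(|I|+|I'|-|I''|)-(r-1).$$
The left side is divisible by $p$, and the right side has absolute value less than $p$. So both vanish. Comparing base-$p$ digit sums gives $|I|+|I'|=|I''|$, whence $r=1$, a contradiction.

**Its realization over $G'$.** Since $\{2,D\}\subseteq L$, a sequence over $G'$ realizing $L$ is a product of $D$ atoms of length two and also of two atoms of length $D$. It therefore equals $U(-U)$ for an atom $U$ of length $D$.

Call an atom $W$ with $|W|\ge3$ a *relation* if it arises from a subsequence of $U$ by changing some signs. Factoring out $W(-W)$ shows that $|W|-2\in E$. Since $E$ is sum-free, no two relations arise from disjoint subsequences.

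A factorization of length $D-r+1$ satisfies $\sum(|W|-2)=2r-2$. The product of its atoms of length at least three equals its own negative, so there are at least two of them. Thus some relation has length at most $r+1$. Delete the corresponding terms from $U$ to obtain a sequence $S$. It contains no relation, so distinct submultisets of $S$ have distinct sums.

Write $S=\prod g_i^{k_i-1}$, with distinct $g_i$ and $k_1\ge k_2\ge\cdots$. Pad the lists $(k_i)$ and $(n_i')$ with ones to equal length. Then
$$\sum_i(n_i'-k_i)\le r,\qquad k_1\cdots k_j\le|\langle g_1,\dots,g_j\rangle|\le n_1'\cdots n_j'.$$
Abel summation gives $\sum k_i\log(n_i'/k_i)\ge0$. Therefore $\sum n_i'\,\phi(k_i/n_i')\le r$, where $\phi(x)=1-x+x\log x\ge0$. Since $\phi(x)>1/7$ for $0<x\le1/2$, we get $k_i>n_i'/2$ for all $i\le r'$.

We claim that, for $j\le r'$, the order of $g_j$ modulo $G_{j-1}=\langle g_1,\dots,g_{j-1}\rangle$ is $n_j'$, and that $k_j\le n_j'$. By induction, $|G_{j-1}|=n_1'\cdots n_{j-1}'$, and every element of $G_{j-1}$ has the form $\sum_{i<j}x_ig_i$ with $|x_i|<k_i$. Distinctness of subsums shows that the order in question is at least $k_j>n_j'/2$. It is a power of $p$ and at most $n_j'$, which proves the claim.

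Thus $g_1,\dots,g_{r'}$ generate $G'$ and give a basis of $G'/pG'$. The same argument shows that $S$ has no other terms.

**Counting residues.** Let $m_i$ be the multiplicity of $g_i$ in $U$, and put $c_i=n_i'-m_i$. Then $c_i\le r+1$ for all $i\le r'$, and $c_i\ge1$ for at least $r'-r-1$ indices. Let $I$ be a nonempty set of indices with $c_i\geq 1$. Choosing $x_{r'},\dots,x_1$ in turn, write
$$\sum m_ig_i=\sum x_ig_i,\qquad-n_i'<x_i\le0\ \ (i\in I),\qquad0\le x_i<n_i'\ \ (i\notin I).$$
Then $x_i\equiv m_i\equiv-c_i\pmod p$. Since $p\ge2r+2$, it follows that $|x_i|\le m_i$.

In $U$, replace each $g_i^{m_i}$ by $|x_i|$ copies of $\pm g_i$, using the sign of $x_i$. The result is a nonempty zero-sum sequence without opposite terms. As there are no disjoint relations, it is a single relation. Its length is congruent to $D+2\sum_{i\in I}c_i$ modulo $p$.

Hence $L\bmod p$ contains $2-2\sum_{i\in I}c_i$, and this also holds for $I=\emptyset$. By the Cauchy–Davenport theorem, these are at least $\min\{p,r'-r\}$ residues. Therefore $r'\le2r+2<p$. ∎
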